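\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{On the Exponent of Euclidean Sum-of-Radii Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2026, G.~D.~da~Fonseca and Y.~Gerard showed that $n$ points in $\mathbb R^d$ can be covered by $k$ balls of least total radius in time $O(n^k)$, for fixed $k$ and $d$. We determine how the exponent has to grow with $k$ if it is not allowed to depend on the dimension. For points with integer coordinates of absolute value at most $U$, we give an exact algorithm with running time $n^{k/2+O(\log^2 k)}(d\log U)^{O(k\log k)}$. Under the Strong Exponential Time Hypothesis, no exponent below $\lfloor (k-1)/2\rfloor$ is attainable in all fixed dimensions. Under this hypothesis, the optimal exponent is therefore $(\frac12+o(1))k$.
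\end{abstract}

\maketitle

\section{Introduction}

For a finite set $X\subset\mathbb R^d$, let $r(X)$ be the radius of the smallest ball containing $X$. In the problem $k$-\textsc{MinSumRadius} we are given a set $P$ of $n$ points, and we have to partition it into at most $k$ \emph{clusters} $A$ so that the \emph{cost} $\sum r(A)$ is minimal.

V.~Capoyleas, G.~Rote and G.~Woeginger~\cite{crw} solved the planar problem in time $O(n^{6k})$. M.~Abrahamsen et al.~\cite{abmnt} gave much faster algorithms for two balls and for three disks, and asked whether their approach extends to more clusters. The following theorem provides such an extension.

\begin{theorem}[G.~D.~da~Fonseca and Y.~Gerard~\cite{fg}, 2026]
\label{thm:fg}
For fixed $k\ge2$ and $d$, the problem $k$-\textsc{MinSumRadius} can be solved on the real RAM in time $O(n^{k-\delta})$ for every $\delta<1/(\lceil d/2\rceil+1)$. In the plane it can be solved in time $n^{k-1}\log^{O(1)}n$.
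\end{theorem}

Their proof rests on an idea of A.~W.~Goodman and R.~E.~Goodman~\cite{gg}: weight the centers of the balls by the radii and look at the center of mass. This shows that a clustering cheaper than a single ball is divided by a hyperplane orthogonal to one of $d+1$ known directions. There are $O(n)$ such cuts, and $k-1$ of them are made in succession.

When the centers are restricted to input points, M.~Gibson et al.~\cite{gkkpv} obtained an exponent that does not depend on $k$, but it depends on the dimension. Our question is the complementary one. What is the best exponent that depends on $k$ alone? As $d$ grows, the exponent in Theorem~\ref{thm:fg} tends to $k$. We prove that half of it is enough, and that half of it is needed.

\begin{theorem}
\label{thm:upper}
There is an absolute constant $C$ such that, for every fixed $k\ge2$, the problem $k$-\textsc{MinSumRadius} for $n$ points of $\{-U,\dots,U\}^d$, $U\ge4$, can be solved exactly and deterministically in time
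\[
O\bigl(n^{k/2+C\log^2k}\,(d\log U)^{Ck\log k}\bigr).
\]
\end{theorem}

The Strong Exponential Time Hypothesis (SETH)~\cite{ip} says that for every $\delta>0$ there is a $w$ such that satisfiability of $w$-CNF formulas in $\nu$ variables cannot be decided in time $O(2^{(1-\delta)\nu})$.

\begin{theorem}
\label{thm:lower}
Assume SETH. For all $k\ge3$ and $\delta>0$ there is a dimension $d$ in which $k$-\textsc{MinSumRadius} cannot be solved in time $O(n^{\lfloor (k-1)/2\rfloor-\delta})$, even for integer coordinates bounded by a polynomial in $n$.
\end{theorem}

Both theorems come from the same picture. Suppose a large cluster nearly touches a small one. If there is no small cluster on the opposite side, the cut between the two can be located almost without search. If there is one, the large ball can slide between its two neighbors, and about $n$ positions may be equally good. So a factor $n$ in the running time takes two clusters.

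Section~\ref{sect:lemmas} collects geometric properties of optimal clusterings. Two of them are proved with the Goodmans' center of mass.

In Section~\ref{sect:one} we recover a cluster with $m$ small neighbors by guessing $m/2+O(1)$ input points.

In Section~\ref{sect:algorithm} we combine this with a separator argument to prove Theorem~\ref{thm:upper}.

In Section~\ref{sect:lower} we prove Theorem~\ref{thm:lower} by letting one ball slide in many directions.

\section{Goodman-type lemmas for optimal clusterings}
\label{sect:lemmas}

We write $D(z,t)$ for the closed ball with center $z$ and radius $t$. Two balls of radii $r,r'$ whose centers are at distance $t$ fit in a ball of radius
\begin{equation}
\label{eq:two}
\max\{r,\ r',\ (r+r'+t)/2\}.
\end{equation}
The center of the smallest ball containing $X$ is a convex combination of at most $d+1$ points of $X$ on its boundary. We call these points, with their weights, a \emph{support} of $X$. They have the same smallest enclosing ball as $X$. Every probability measure $\mu$ on $X$ satisfies
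\begin{equation}
\label{eq:var}
r(X)^2\ge\sum\mu_y|y|^2-\Bigl|\sum\mu_y\,y\Bigr|^2 .
\end{equation}

Until the end of Section~\ref{sect:algorithm}, fix an optimal clustering with as few clusters as possible; the word ``cluster'' refers to its members. Merging clusters must increase the cost, so
\begin{equation}
\label{eq:irr}
r(A_1\cup\dots\cup A_j)>r(A_1)+\dots+r(A_j)
\end{equation}
for any $j\ge2$ distinct clusters. Let $D_A=D(c_A,r_A)$ be the smallest ball containing a cluster $A$. By~\eqref{eq:two} and~\eqref{eq:irr}, distinct clusters satisfy
\[
\gap(A,B):=|c_A-c_B|-r_A-r_B>0 .
\]

\begin{lemma}
\label{lem:sphere}
For two clusters of positive radii there are $q,q'\in P$ such that $D(q,|q-q'|)$ contains one of the clusters and misses the other.
\end{lemma}

\begin{proof}
Call the clusters $A$ and $B$. Put $S=r_A+r_B$ and $o=(r_Ac_A+r_Bc_B)/S$. By~\eqref{eq:irr}, some $q\in A\cup B$ has $|q-o|>S$; say $q\in A$. Then
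\[
S^2<r_A|q-c_A|+r_B|q-c_B|\le r_A^2+r_B|q-c_B| ,
\]
so $|q-c_B|>2r_A+r_B$. Take for $q'$ the point of $A$ farthest from $q$.
\end{proof}

Call $A$ a \emph{satellite} of $B$ if $\gap(A,B)\le r_A\le r_B/3$.

\begin{lemma}
\label{lem:common}
Two clusters have at most three common satellites.
\end{lemma}

\begin{proof}
Let $B,B'$ have a common satellite. Put $S=r_B+r_{B'}$, $g=\gap(B,B')$ and $o=(r_Bc_B+r_{B'}c_{B'})/S$. Both $B$ and $B'$ lie in $D(o,S+g)$. Every common satellite $A$ lies there too, because
\[
|c_A-o|+r_A\le\frac{r_B(r_B+2r_A)+r_{B'}(r_{B'}+2r_A)}{S}+r_A\le\max\{r_B,r_{B'}\}+3r_A\le S .
\]
By~\eqref{eq:irr}, the radii of the common satellites sum to less than $g$. But $g\le4r_A$ for each of them.
\end{proof}

\begin{lemma}
\label{lem:reach}
Suppose that the balls of $j\ge3$ clusters meet $D(z,T)$. Number them so that the values $t_i=|c_i-z|+r_i$ do not increase. Then $r_3+\dots+r_j<T$.
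\end{lemma}

\begin{proof}
All the balls but the first lie in $D(z,t_2)$, and $t_i\le T+2r_i$. By~\eqref{eq:two}, the union fits in a ball of radius $\max\{r_1,(t_1+t_2)/2\}\le T+r_1+r_2$. Now apply~\eqref{eq:irr}.
\end{proof}

A ball \emph{splits} a cluster if the cluster has points both inside and outside it.

\begin{corollary}
\label{cor:few}
\begin{enumerate}
\item[(a)] For a cluster $B$ and $H>0$, at most two other clusters $A$ satisfy $\gap(A,B)\le H\le r_A$.
\item[(b)] For any $z$ and $t>0$, some ball with center $z$ and radius in $[t,2t]$ splits at most six clusters.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply Lemma~\ref{lem:reach} to $B$ and three such clusters, with $z=c_B$ and $T=r_B+H$. The cluster $B$ is numbered last, so $r_3<H$, a contradiction.

(b) Choose the radius uniformly at random. A cluster $A$ meeting $D(z,2t)$ is split with probability at most $2r_A/t$. By Lemma~\ref{lem:reach}, the expected number of split clusters is at most $2+4$.
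\end{proof}

The last lemma is the usual argument of Vitali.

\begin{lemma}
\label{lem:net}
Let $\mu$ be a probability measure on a finite set $X$, and let $\varepsilon>0$. There is $\Pi\subset X$ with $|\Pi|\le1/\varepsilon$ such that $\Pi$ meets $D(x,3\ell)$ whenever $\mu(D(x,\ell))\ge\varepsilon$.
\end{lemma}

\begin{proof}
As long as possible, choose a subset of $X$ that has measure at least $\varepsilon$, is disjoint from those chosen before, and has the least diameter among such subsets. Put one point of each chosen subset in $\Pi$. If $\mu(D(x,\ell))\ge\varepsilon$, then $X\cap D(x,\ell)$ meets a chosen subset of diameter at most $2\ell$.
\end{proof}

\section{A procedure that recovers one cluster}
\label{sect:one}

Put $W=d\log U$. We describe procedures that make guesses of two kinds. A \emph{pointer} is a guess of a point of $P$. A \emph{cheap guess} has $(kW)^{O(1)}$ possible values. Eventually all guesses will be enumerated.

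Everything else takes polynomial time. A support is found by maximizing the right side of~\eqref{eq:var} and applying Carath\'eodory's theorem, and a convex quadratic program with rational data can be solved exactly in polynomial time~\cite{ktk}. We fix one such algorithm and speak of \emph{the} support. All comparisons involve $O(k)$ square roots of rational numbers, so for fixed $k$ they too take polynomial time, with an absolute exponent.

\begin{theorem}
\label{thm:one}
There is a polynomial-time procedure with the following property. If a cluster $B$ has $m$ satellites, then for a suitable choice of at most $m/2+O(1)$ pointers and $O(k)$ cheap guesses the procedure outputs $B$.
\end{theorem}

The rest of this section is the proof. A one-point cluster takes one pointer, so let $R=r_B>0$. For the analysis only, place the origin at $c_B$, and define the \emph{height} of a point by $h(y)=|y|-R$. Thus $B$ consists of the points of $P$ of nonpositive height. For a cluster $A\ne B$, let $p_A$ be a point of $A$ of least height, and let $g_A=h(p_A)\ge\gap(A,B)$. Let $\mu$ be the support of $B$, regarded as a probability measure; it has mean $0$. Put
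\[
\eta=2^{-10},\qquad\varepsilon=2^{-40}.
\]

\subsection*{Preparation}
The average of $4/\varepsilon^2$ independent samples from $\mu$ has expected squared norm $(\varepsilon R/2)^2$ (this is Maurey's argument~\cite{pisier}). So $O(1)$ pointers give a point $\tilde c$ with $|\tilde c|\le\varepsilon R/2$. With one more pointer we get the smallest ball with center $\tilde c$ that contains $B$. Its radius is at most $R+\varepsilon R/2$, and its points have height at most $\varepsilon R$. Let $Y$ be the set of input points in it.

By Corollary~\ref{cor:few}(a), at most two clusters $A\ne B$ meeting $Y$ have $r_A\ge\varepsilon R$. We delete them from $Y$ with the help of Lemma~\ref{lem:sphere}, using four pointers and keeping all of $B$. Every point of $Y\setminus B$ now lies in a \emph{small} cluster, meaning one with $r_A<\varepsilon R$.

We make three more guesses.
\begin{itemize}
\item A power of two $R'\in(R/2,R]$. This guess is cheap.
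\item The set $\Pi$ given by Lemma~\ref{lem:net} for $\mu$ and $\varepsilon$. It takes $O(1)$ pointers, and its points have height $0$.
\item The points $p_A$ of the \emph{marked} clusters, which are defined next.
\end{itemize}
The small clusters with $g_A\le r_A$ are satellites of $B$. By Corollary~\ref{cor:few}(a), no three of their intervals $[g_A,r_A]$ have a common point. Going from left to right, we can therefore color these intervals in two colors so that intersecting intervals get different colors. Mark the clusters of the less frequent color. This takes at most $m/2$ pointers, and the intervals of the unmarked clusters are pairwise disjoint.

No further pointers will be used. The procedure runs through phases $H=\varepsilon R',\varepsilon R'/2,\varepsilon R'/4,\dots$ and only deletes points from $Y$. At the start of phase $H$ we shall have
\begin{equation}
\label{eq:inv}
B\subset Y,\qquad r(Y)\le R+H .
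\end{equation}
This holds in the first phase. If $Y\ne B$, then $r(Y)>R$. The squares of both radii are rational numbers with $W^{O(1)}$ bits, since each is determined by at most $d+1$ input points. Hence~\eqref{eq:inv} forces $Y=B$ after $W^{O(1)}$ phases.

\subsection*{Local estimates}
In phase $H$ put $\ell=\frac{\eta}{10}\sqrt{HR'}$. Since $H\le\varepsilon R$, we have
\begin{equation}
\label{eq:ell}
4H\le4\sqrt{\varepsilon RH}\le\ell/2 .
\end{equation}
The next lemma says that a small cluster meets $Y$ only in a set of diameter at most $\ell/2$, and that on such a set we can measure differences of heights without knowing the origin.

\begin{lemma}
\label{lem:local}
Let $Y$ satisfy~\eqref{eq:inv}, and let $D(c,R+\rho)$ be its smallest enclosing ball. Then $|c|\le\sqrt{3RH}\le R/100$, and the following hold.
\begin{enumerate}
\item[(a)] If $|y|\ge0.9R$ and $|y-y'|\le\ell$, then $|y-c|-|y'-c|$ differs from $h(y)-h(y')$ by at most $\eta H/2$.
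\item[(b)] If $A$ is small, then $A\cap Y$ has diameter at most $\ell/2$, and $|y-c|$ varies on $A\cap Y$ by at most $2\rho$.
\item[(c)] If $A$ is small and $g_A\le\eta H$, then every $y\in A\cap Y$ satisfies $|y-p_A|\le\ell/2$ and $h(y)\le2\rho+2\eta H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(R+\rho)^2\ge\sum\mu_y|y-c|^2=R^2+|c|^2$, which gives the bound on $|c|$. The gradient of $|z-c|-|z|$ has norm at most $2|c|/|z|$, and $|z|\ge0.8R$ on the segment $[y,y']$. This proves~(a).

Let $a$ be the point of $D_A$ nearest to $c$, and let $t=|a-c|$. We claim that
\begin{equation}
\label{eq:lens}
|y-c|\le t+2\rho\qquad(y\in A\cap Y).
\end{equation}
This is clear if $r_A\le\rho$ or $t\ge R-\rho$. In the remaining case, \eqref{eq:two} puts $D(c,R+\rho)$ and $D_A$ in a ball of radius less than $R+r_A$, contrary to~\eqref{eq:irr}.

Let $v$ be the unit vector pointing from $c$ to $c_A$. Every $y\in D_A$ satisfies
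\[
|y-a|^2\le2r_A\langle y-a,v\rangle\le2r_A(|y-c|-t).
\]
So $A\cap Y\subset D(a,2\sqrt{\varepsilon RH})$, and (b) follows from~\eqref{eq:ell} and~\eqref{eq:lens}.

For (c), let $a_0$ be the point of $D_A$ nearest to the origin. The same inequality, with the origin in place of $c$, gives $|p_A-a_0|\le\sqrt{2r_Ag_A}\le\sqrt{\varepsilon RH}$. Also $|a-a_0|\le2r_A|c|/|c_A|\le\sqrt{\varepsilon RH}$. Hence $|y-p_A|\le\ell/2$. Finally, $|y-c|-|p_A-c|\le2\rho$ by~\eqref{eq:lens}, and (a) bounds $h(y)$.
\end{proof}

In phase $H$, call a small cluster \emph{high} if $g_A>\eta H$, and \emph{active} if $g_A\le\eta H\le r_A$. The points of the other small clusters have height at most $3\eta H$. At most one active cluster is unmarked.

A high cluster $A$ can be deleted with one cheap guess as soon as a point $y\in A\cap Y$ is known. Indeed, $A\cap Y\subset D(y,\ell/2)$. Let $s$ be the least distance from $c$ to a point of $A\cap Y$. By Lemma~\ref{lem:local}(a), the points of $B\cap D(y,\ell/2)$ are at distance less than $s-\eta H/2$ from $c$. By Lemma~\ref{lem:local}(b), one of the numbers
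\[
|y-c|-j\eta H/2,\qquad j=0,1,\dots,4/\eta,
\]
lies in $(s-\eta H/2,s]$. Guess this number, and delete the points of $D(y,\ell/2)$ that are at least this far from $c$.

\subsection*{One phase}
The procedure keeps one input point $a$, called the \emph{flag}, which is undefined at first. A phase consists of the following steps.

\begin{enumerate}
\item[1.] Let $c_0$ be the center of the smallest ball containing $Y$. For each marked $A$, delete the points $y\in D(p_A,\ell)$ with $|y-c_0|>|p_A-c_0|+\eta H$. Call the result $Y_1$. Compute its smallest enclosing ball $D(c,r)$ and its support $\lambda$.
\item[2.] Look for a point $x$ of this support with $|x-a|\le R'/10$ and $\lambda(D(x,\ell/2))\ge1/3$. If there is no flag or no such point, end the phase with $Y_1$.
\item[3.] Put
\[
Z=D(x,\ell),\qquad x'=x-\frac{4H}{R'}(x-c),\qquad Y'=(Y_1\setminus Z)\cup\Pi\cup\{x'\}.
\]
Compute the support of $Y'$ and the number $\sigma=r-r(Y')$. If $\sigma\le H/3$, end the phase with $Y_1$.
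\item[4.] Delete from $Y_1$ the points $y\in Z$ with $|y-c|>r-\frac85\sigma$. Call the result $Y_2$, compute its support, and end the phase with $Y_2$.
\end{enumerate}

The phase is \emph{interrupted} in two situations. If one of the three supports contains a point of a high cluster, we return to $Y$, delete that cluster as above, and start the phase again. If the support of $Y_1$ contains a point of the unmarked active cluster, and the flag is not in that cluster, we move the flag to this point and start the phase again.

The procedure cannot recognize these situations, so it guesses them. A cluster is deleted at most once. It receives the flag at most once, since it is active in consecutive phases. So there are at most $2k$ interruptions. Each is specified by its phase, its kind, one of at most $3(d+1)$ support points and, for a deletion, the number $j$. This makes $O(k)$ cheap guesses, and Theorem~\ref{thm:one} follows from the next lemma.

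\begin{lemma}
An uninterrupted phase that starts with~\eqref{eq:inv} ends with a set that contains $B$ and has radius at most $R+H/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(a), Step~1 deletes only points of positive height, so $Y_1$ satisfies~\eqref{eq:inv}. By parts (a) and (c), the surviving points of marked active clusters have height at most $3\eta H$. Let $A$ be the unmarked active cluster, or $A=\varnothing$ if there is none. Thus
\begin{equation}
\label{eq:low}
\text{a point of $Y_1$ of height above $3\eta H$ lies in $A$ or in a high cluster.}
\end{equation}
Put $\rho=r-R$. From now on we apply Lemma~\ref{lem:local} to $Y_1$.

First, whenever Step~3 is reached,
\begin{equation}
\label{eq:sigma}
\sigma\le\rho+\eta H .
\end{equation}
To see this, we move the $\mu$-mass of $Z$ to a single point $s\in Y'$ and apply~\eqref{eq:var}. If $\mu(Z)=0$, nothing has to be moved. If $\mu(Z)\ge\varepsilon$, take $s\in\Pi\cap D(x,3\ell)$; the second moment stays equal to $R^2$. If $0<\mu(Z)<\varepsilon$, take $s=x'$. In this case $Z$ contains a point of $Y_1$ of height $0$, so $h(x)\ge-\eta H$ by Lemma~\ref{lem:local}(a). Since $|x-x'|\le9H$, we get $|x'|\ge R-10H$, and the second moment drops by at most $20\varepsilon RH$. In both cases the mean moves by at most $4\ell$. Hence
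\[
r(Y')^2\ge R^2-20\varepsilon RH-16\ell^2\ge R^2-\eta RH ,
\]
which gives $r(Y')\ge R-\eta H$ and proves~\eqref{eq:sigma}.

If $\rho\le H/4$, then by~\eqref{eq:sigma} the phase ends with $Y_1$, and we are done. So let $\rho>H/4$.

Second, we show that Step~2 finds $A$. The support of $Y_1$ avoids the high clusters, so its points have height at most $3H$ by~\eqref{eq:low} and Lemma~\ref{lem:local}(c). From $\sum\lambda_y|y|^2=r^2+|c|^2\ge R^2+2R\rho$ we obtain
\[
\sum\lambda_y\max\{h(y),0\}\ge\rho-\frac{9H^2}{2R}\ge\rho-\eta H .
\]
By~\eqref{eq:low}, the support meets $A$, and the greatest height $h^*$ of a support point in $A$ satisfies
\begin{equation}
\label{eq:weight}
\lambda(A)\,h^*\ge\rho-4\eta H,\qquad h^*\le2\rho+2\eta H .
\end{equation}
Therefore $\lambda(A)\ge0.45$, and the flag $a$ lies in $A$. By Lemma~\ref{lem:local}(b), any support point in $A$ qualifies in Step~2, so some $x$ is found.

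Let $v$ be the unit vector pointing from $c$ to $a$. The function $\langle y-c,v\rangle$ has $\lambda$-mean zero. It is at least $-r$ on the support and at least $3r/4$ on $D(a,R/5)$. So $\lambda(D(a,R/5))\le4/7$. This ball contains both $A$ and $D(x,\ell/2)$, whose weights add up to more than $4/7$. Hence $D(x,\ell/2)$ meets $A\cap Y_1$, and consequently $A\cap Y_1\subset Z$. Since $\lambda(A)\le4/7$, Lemma~\ref{lem:local}(a) and~\eqref{eq:weight} give
\begin{equation}
\label{eq:hx}
\tfrac74\rho-8\eta H\le h(x)\le2\rho+3\eta H .
\end{equation}

Third, we bound $\sigma$ from below. We have $|x'|\le|x|-\frac{4H}{R'}(|x|-|c|)\le|x|-3H$, so $h(x')\le0$. The support of $Y'$ avoids the high clusters, so by~\eqref{eq:low} its points have height at most $3\eta H$. Hence
\begin{equation}
\label{eq:sigma2}
\sigma\ge\rho-3\eta H .
\end{equation}
If the phase ends in Step~3, this gives $\rho\le H/2$, as required.

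Finally, suppose that Step~4 is performed. By Lemma~\ref{lem:local}(a), \eqref{eq:sigma} and~\eqref{eq:hx}, a deleted point has height at least
\[
h(x)-\tfrac85\sigma-\eta H\ge\tfrac3{20}\rho-11\eta H>0 .
\]
So $B\subset Y_2$. By~\eqref{eq:hx} and~\eqref{eq:sigma2}, a surviving point of $A$ has height at most
\[
h(x)-\tfrac85\sigma+\eta H\le\tfrac25\rho+9\eta H\le H/2 .
\]
The support of $Y_2$ avoids the high clusters, so $r(Y_2)\le R+H/2$ by~\eqref{eq:low}.
\end{proof}

\section{An algorithm with half the exponent}
\label{sect:algorithm}

We divide the instance by balls that split few clusters, a technique used for sums of radii in~\cite{gkkpvm}.

\begin{lemma}
\label{lem:sep}
Suppose we are given a set $Q$ that is the union of $j\ge2$ clusters. There are at most $150$ clusters in $Q$ with the following property. Once they are known, $O(1)$ pointers and $O(k)$ cheap guesses suffice to partition the rest of $Q$ into parts, each a union of at most $j/2$ clusters.
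\end{lemma}

\begin{proof}
Let $s>0$ be the least radius of a ball that is centered at a point $q\in Q$ and meets more than $j/2$ clusters of $Q$. Two pointers give $q$ and $s$. By Corollary~\ref{cor:few}(b), a ball with center $q$ and radius in $[s,2s]$ splits at most six clusters, and one more pointer determines its intersection with $Q$. Fewer than $j/2$ clusters of $Q$ lie outside it, and they form the first part. Let $\mathcal F$ be the family of clusters of $Q$ inside it. By~\eqref{eq:irr}, their total radius is at most $2s$.

Suppose that for some $z\in Q$ the members of $\mathcal F$ meeting $D(z,s/3)$ have total radius at least $s/12$. With two pointers, guess a ball with center $z$ and radius in $[s/3,2s/3]$ that splits at most six clusters. The members of $\mathcal F$ inside it form a new part; there are at most $j/2$ of them by the choice of $s$. Remove from $\mathcal F$ all the clusters that meet this ball, and repeat. This happens at most $24$ times, so at most $150$ clusters are split in all. These are the clusters of the statement.

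After the split clusters and the parts formed so far have been deleted, the remaining set is $\bigcup\mathcal F$. Let $z$ be its first point in the input order, and consider the radii $is/(6k)$ for $i=1,\dots,2k$. A cluster $A\in\mathcal F$ meeting $D(z,s/3)$ is split by at most $12kr_A/s+1$ of the corresponding balls with center $z$. These numbers sum to less than $2k$, so one of the balls splits no member of $\mathcal F$. Guess it, cut off the remaining points in it as a new part, and repeat. This happens at most $k$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:sep} recursively, starting with $P$, and recover the split clusters by Theorem~\ref{thm:one}. The recursion has depth at most $\log_2k$. Along one of its branches we recover distinct clusters $B_1,\dots,B_t$, where $t=O(\log k)$. Let $m_i$ be the number of satellites of $B_i$. A cluster that is a satellite of $s\ge1$ of the $B_i$ contributes $s\le1+\binom s2$ to $\sum m_i$. By Lemma~\ref{lem:common},
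\[
\sum m_i\le k+3\binom t2 .
\]
So every branch uses at most $b_0=k/2+O(\log^2k)$ pointers.

It remains to enumerate the guesses. A call of the algorithm receives a set $Q$, a number $j$ of clusters and an allowance $b$ of pointers. One candidate answer is $\{Q\}$. If $j\ge2$, the call also goes through all runs of the procedure above that use $t\le b$ pointers and produce a partition of $Q$ into recovered sets and parts $Q_i$. For each run it goes through all numbers $1\le j_i\le j/2$ whose sum, together with the number of recovered sets, is at most $j$. It makes the calls $(Q_i,j_i,b-t)$, and their answers together with the recovered sets form a candidate. The cheapest candidate is returned.

Every answer is a partition of $Q$ into at most $j$ sets. By induction along the correct guesses, the call $(P,k,b_0)$ returns one of optimal cost. For fixed $k$, a call has $O(n^tW^{O(k)})$ runs with $t$ pointers. So the total time is $O(n^{b_0+O(1)}W^{O(k\log k)})$.
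\end{proof}

\begin{remark}
We have not optimized the constants, and the resulting $C$ is very large. Theorem~\ref{thm:upper} improves the exponent of Theorem~\ref{thm:fg} for large $k$ only. Unlike Theorem~\ref{thm:fg}, it also depends on the length of the coordinates. For fixed $k$, the factor $(d\log U)^{Ck\log k}$ is $n^{o(1)}$ whenever $d\log U=n^{o(1)}$.
\end{remark}

\section{A matching lower bound}
\label{sect:lower}

It suffices to prove Theorem~\ref{thm:lower} for $k=2m+1$, since one more cluster can be used up by adding a remote point.

Fix $w$, and consider a $w$-CNF formula in $\nu$ variables; we may assume that $mw$ divides $\nu$. As in~\cite{pw}, divide the variables into $m$ equal groups. An assignment is then a vector $i\in\{0,\dots,N-1\}^m$, where $N=2^{\nu/m}$. In this section the implied constants depend on $m$ and $w$.

We first express satisfiability by a convex function of boundedly many variables.

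\begin{lemma}
\label{lem:convex}
In time $N\log^{O(1)}N$ one can construct $O(N)$ affine functions $\psi_j$ on $\mathbb R^m\times\mathbb R^q$, where $q=O(1)$, and nonnegative functions $u_1,\dots,u_m$ on $\{0,\dots,N-1\}$, such that for every assignment $i$ the number
\[
\min_{y\in\mathbb R^q}\max_j\psi_j(i,y)-\sum_tu_t(i_t)
\]
is $0$ if $i$ satisfies the formula, and at least $1$ otherwise. The coefficients of the $\psi_j$, the values of the $u_t$ and the coordinates of some minimizer $y$ are integers of size $N^{O(1)}$.
\end{lemma}

\begin{proof}
We use the lifting to a paraboloid. For a function $f$ from a finite set of integer points to $[0,M]$, put
\[
\hat f(z)=\max_a\bigl(f(a)+M(2\langle a,z\rangle-|a|^2)\bigr)=M|z|^2+\max_a\bigl(f(a)-M|z-a|^2\bigr).
\]
This is a maximum of affine functions, and $\hat f(z)=M|z|^2+f(z)$ on the domain of $f$.

Divide each group into $w$ equal blocks, and put $K=N^{1/w}$. For a block $\beta$ of group $t$, let $\varphi_\beta(i_t)\in\{0,\dots,K-1\}$ be the assignment of this block. Lift $\varphi_\beta$ and $\varphi'_\beta=K-\varphi_\beta$ with $M=K$. With a new variable $z_\beta$, put
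\[
E_\beta=\max\{\hat\varphi_\beta(x_t)-z_\beta,\ \hat\varphi'_\beta(x_t)+z_\beta-K\}.
\]
At $x_t=i_t$ this equals $Ki_t^2+|z_\beta-\varphi_\beta(i_t)|$.

A set $S$ of $w$ blocks has $N$ assignments. Let $\chi_S$ be $1$ on those that falsify a clause with all its variables in $S$, and $0$ on the others. Lift it with $M=1$, and let $z_S=(z_\beta)_{\beta\in S}$. Consider
\[
F(x,z)=2K\binom{mw}{w}\sum_\beta E_\beta+\sum_S\hat\chi_S(z_S).
\]
Each $\hat\chi_S$ is $2K$-Lipschitz in every coordinate, so $F(i,z)$ is least when $z_\beta=\varphi_\beta(i_t)$ for all $\beta$. Its value there has the form $\sum_tu_t(i_t)+\sum_S\chi_S(z_S)$, where $u_t\ge0$ collects the squares belonging to group $t$.

Finally, $F=F_1+\dots+F_p$, where $p=O(1)$ and each $F_s$ is a maximum of $O(N)$ affine functions. With $y_0=y_p=0$ we have
\[
F=\min_{y_1,\dots,y_{p-1}}\ \max_s\,(pF_s+y_s-y_{s-1}),
\]
because the $p$ expressions have average $F$ and can be made equal. Their affine pieces are the $\psi_j$, and the auxiliary variables are the $z_\beta$ and the $y_s$.
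\end{proof}

Let $V=N^{O(1)}$ be a positive integer that bounds the values of the $u_t$ and the sum of the absolute values of the coefficients of each $\psi_j$. We work in the space with orthonormal basis $e_0,e_1,\dots,e_{m+q},f_1,\dots,f_k$. A \emph{ring} with center $z$ and width $\omega$ is the set of the $2k$ points $z\pm\omega f_j$.

\begin{lemma}
\label{lem:ring}
If at most $k$ sets cover a ring of width $\omega$, then either one of them contains two opposite points of the ring, or two of them contain two points of the ring each. In the first case that set has radius at least $\omega$. In the second case both sets have radius at least $\omega/\sqrt2$.
\end{lemma}

\begin{proof}
If neither case occurs, at most $k+(k-1)$ points are covered. Opposite points of the ring are at distance $2\omega$, and all other pairs are at distance $\sqrt2\,\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
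\emph{The construction.} For $t=1,\dots,m$ in turn, put
\[
\tau_t=100mV^2+8\sum_{s<t}a_s,\quad g_t=32N\tau_t,\quad Z_t=Ng_t,\quad X_t=10Z_t,\quad a_t=2^{I_t}X_t+\frac{Z_t}2,
\]
where $I_t$ is the least integer for which $a_t\ge100mX_t^2$. Put $\Omega=10\sum a_t$. All these numbers are $N^{O(1)}$. Let $\Lambda$ be a sufficiently large fixed power of $N$. We omit the index $t$ when one axis is considered.

The axis $\mathbb Re_t$ has two \emph{sides}. \emph{Level} $h$ is the point $(\Lambda+h)e_t$ on the positive side, and the point $-(\Lambda+h-(N-1)g)e_t$ on the negative side. For $0\le i<N$ put
\[
\gamma_i^+=\tfrac34g-i\tau+2u_t(i),\qquad\gamma_i^-=\tfrac34g-i\tau .
\]
These numbers lie in $[\frac{11}{16}g,\frac{13}{16}g]$. On the side with sign $\pm$ we place the following rings:
\begin{itemize}
\item rings at the levels $ig$ and $ig+\gamma_i^\pm$ for $0\le i<N$, and at level $Z$; they have width $X$, except that the ring at level $0$ has width $\Omega$;
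\item the \emph{cone}: a ring of width $2^iX$ at level $2a-2^iX$ for each $0\le i\le I$;
\item the \emph{top}: a ring of width $X$ at level $2a$.
\end{itemize}
We add the \emph{frame}, which is the ring of width $\Lambda$ centered at the origin.

To define the last group of points, write
\[
c(x,y)=\sum_{t\le m}g_tx_te_t+g_1\sum_{s\le q}y_se_{m+s},\qquad\psi_j(x,y)=b_j+\langle v_j,c(x,y)\rangle ,
\]
with $v_j$ in the span of $e_1,\dots,e_{m+q}$. Then $\|v_j\|_1\le V/g_1\le1/(100mV)$. The \emph{test points} are
\[
(\Lambda+b_j)\Bigl(\pm\sqrt{1-|v_j|^2}\;e_0-v_j\Bigr).
\]
There are $O(N)$ points in all. Put
\[
T_t=2a_t-\tfrac34g_t-\tfrac12(N-1)(g_t-\tau_t),\qquad T=\Lambda+\sum T_t .
\]
We show that the optimal cost is at most $T+0.1$ if the formula is satisfiable, and more than $T+0.9$ otherwise.

\smallskip
\emph{From an assignment to a clustering.} Let $i$ be a satisfying assignment, and let $y$ be the minimizer from Lemma~\ref{lem:convex}. Put $c=c(i,y)$ and $\rho=\sum u_t(i_t)$. One cluster consists of the frame, the test points and, for each $t$, the rings up to level $i_tg$ on the positive side and up to level $(N-1-i_t)g$ on the negative side. Each of its points has the form $\Lambda v+z$, where $|v|=1$, $\langle z-c,v\rangle\le\rho$, and $|z-c|\le N^{O(1)}$ independently of $\Lambda$. So this cluster has radius at most $\Lambda+\rho+0.01$.

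The remaining rings of each side form one cluster. Let $h\le Z$ be their lowest level. The ball whose diameter joins the levels $h$ and $2a$ has radius $a-h/2\ge2^IX$. It therefore contains the cone and the centers of the other rings of the cluster. Increasing its radius by $X^2/a\le1/(100m)$ makes it contain these rings as well. The two radii $a-h/2$ on axis $t$ add up to $T_t-u_t(i_t)$. So the total cost is at most $T+0.1$.

\smallskip
\emph{From a clustering to an assignment.} Consider a clustering of cost at most $T+0.9<\Lambda+\Omega/2$. By Lemma~\ref{lem:ring} applied to the frame, one cluster $B$ has smallest enclosing ball $D(c,\Lambda+\rho)$ with $\rho\ge0$. The other clusters have total radius less than $\Omega/2$. So each of them either lies within one side or avoids all the sides, and $B$ meets every ring of width $\Omega$.

Fix a side, and let $h$ be the highest level of a ring met by $B$ on it. Let $\gamma$ be the distance from $h$ to the next level if $h<Z$, and let $\gamma=0$ otherwise. We claim that the other clusters on this side have total radius at least
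\begin{equation}
\label{eq:side}
a-(h+\gamma)/2 .
\end{equation}
For $h=2a$ there is nothing to prove. If $Z\le h<2a$, the next ring has width at least $a-h/2$, and Lemma~\ref{lem:ring} applies. Let $h<Z$. Some cluster contains two points of the next ring, and some cluster contains two points of the top. If these clusters coincide, we get~\eqref{eq:side}. Otherwise both have radius at least $X/\sqrt2>Z$. Apply Lemma~\ref{lem:ring} to the widest ring of the cone. In its first case the total radius is at least $(a-Z/2)+Z$, and in its second case at least $\sqrt2(a-Z/2)$. Both numbers exceed $a$, which proves the claim.

Let $h^\pm,\gamma^\pm$ be these quantities for the two sides of axis $t$. Let $S_t$ be the total radius of the clusters other than $B$ on this axis, and put $c_t=\langle c,e_t\rangle$. Then
\begin{equation}
\label{eq:slide}
h^+\le\rho+c_t,\qquad h^-\le\rho-c_t+(N-1)g .
\end{equation}
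So $E=h^++h^--(N-1)g$ is at most $2\rho$, and~\eqref{eq:side} gives
\[
S_t\ge T_t-\tfrac12E+\tfrac12\bigl(\tfrac32g-(N-1)\tau-\gamma^+-\gamma^-\bigr).
\]
If $h^+=ig$ and $h^-=jg$ with $0\le i,j<N$, this reads
\begin{equation}
\label{eq:axis}
S_t\ge T_t-\tfrac12(i+j-N+1)(g-\tau)-u_t(i).
\end{equation}
Call the axis \emph{regular} if this case occurs with $i+j=N-1$, and then write $i_t=i$. Every other axis satisfies
\begin{equation}
\label{eq:irregular}
S_t+\rho\ge T_t+\tau_t/4 .
\end{equation}
For $i+j<N-1$ this follows from~\eqref{eq:axis} and $\rho\ge0$. For $i+j>N-1$ it follows from~\eqref{eq:axis} and $\rho\ge E/2$. If one of $h^\pm$ is not of the stated form, then $\gamma^++\gamma^-\le\frac{13}{16}g+\frac5{16}g$, and we again use $\rho\ge E/2$.

Suppose that some axis is not regular, and let $t$ be the last such axis. By~\eqref{eq:axis} and~\eqref{eq:irregular}, the cost is at least
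\[
\Lambda+T_t+\frac{\tau_t}4+\sum_{s>t}(T_s-V)\ge T+\frac{\tau_t}4-2\sum_{s<t}a_s-mV>T+1 ,
\]
a contradiction. So all the axes are regular, and they define an assignment $i$. By~\eqref{eq:axis},
\[
\rho\le\sum u_t(i_t)+0.9\le2mV .
\]

Each of the $2m$ sides has a cluster of its own, so $B$ contains all the test points. Project the two test points of index $j$ onto their own directions and average the two inequalities. This gives $\rho\ge b_j+\langle v_j,c\rangle$. By~\eqref{eq:slide} we have $|c_t-i_tg_t|\le\rho$ for $1\le t\le m$. Hence, with $y_s=\langle c,e_{m+s}\rangle/g_1$,
\[
\psi_j(i,y)\le\rho+\rho\|v_j\|_1\le\sum u_t(i_t)+0.92\qquad\text{for all }j .
\]
By Lemma~\ref{lem:convex}, the assignment $i$ satisfies the formula.

\smallskip
\emph{Conclusion.} Let $d=m+q+k+1$. Round all the coordinates to multiples of $1/(100kd)$. This changes the cost of each clustering by less than $0.01$. After scaling, we have constructed $n=O(N)$ integer points with coordinates $N^{O(1)}$ in time $N\log^{O(1)}N$. The dimension depends only on $m$ and $w$.

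If time $O(n^{m-\delta})$ were attainable in every fixed dimension, then for every $w$ we could decide satisfiability in time $2^{(1-\delta/m)\nu}\nu^{O(1)}$, contrary to SETH. Here we assume $\delta<1$ and $m\ge2$; for $m=1$ the theorem says only that the input has to be read.
\end{proof}

\begin{remark}
The exponents in Theorems~\ref{thm:upper} and~\ref{thm:lower} differ by $O(\log^2k)$. We do not know whether this can be reduced to $O(1)$, or whether the exponent $k/2+o(k)$ is attainable on the real RAM with no dependence on the precision of the input.
\end{remark}

\end{document}
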